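\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\hkrv}{\widehat{\mathfrak{krv}}}
\newcommand{\lkrv}{\mathfrak{lkrv}}
\newcommand{\lkrvd}{\mathfrak{lkrvd}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Double shuffle and Kashiwara--Vergne Lie algebras]
{Double shuffle and Kashiwara--Vergne Lie algebras of a finite abelian group}
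\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite abelian group we embed Racinet's double shuffle Lie algebra into the Kashiwara--Vergne Lie algebra. This lifts the bigraded embedding of Furusho and Komiyama to the filtered Lie algebras. We also prove that their embedding is bijective in depth at most four, and we determine its image in depth five.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $\Gamma$ be a finite abelian group. Racinet's Lie algebra $\dmr_0(\Gamma)$ \cite{R} is defined by the regularized double shuffle relations modulo products; we consider it in weights $\geqslant2$. Keeping only the leading terms of these relations for the depth filtration gives a bigraded Lie algebra $\DD(\Gamma)$. Adding the distribution relations gives Goncharov's dihedral Lie algebra $D(\Gamma)$ \cite{G}.

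Furusho and Komiyama \cite{FK} attached to $\Gamma$ a filtered space $\krv(\Gamma)$, modelled on the Kashiwara--Vergne Lie algebra of \cite{AT}, and a bigraded Lie algebra $\lkrv(\Gamma)$. Their main theorem is an embedding
\begin{equation}\label{eq:FK}
\Fil^2\DD(\Gamma)\hookrightarrow\lkrv(\Gamma),
\end{equation}
together with its variant $\Fil^2D(\Gamma)\hookrightarrow\lkrvd(\Gamma)$ with distribution relations. Here $\Fil^d$ is the part of depth $\geqslant d$. They leave open whether $\krv(\Gamma)$ is a Lie algebra, and they raise the question of surjectivity.

More is known for $\Gamma=\{e\}$. Schneps \cite{S12} deduced a filtered embedding $\dmr_0\hookrightarrow\krv_2$ from the senary relation stated by Ecalle \cite{Ec}, and unconditional proofs were given in \cite{S25,EF,Ka}. Ren \cite{Re} showed that $\dmr_0$ embeds into the symmetric part of $\krv_2$; see also \cite[Corollary 1]{S25}. Kawamura and Maesaka \cite{KM} proved that the Kashiwara--Vergne equations amount to those double shuffle relations in which one harmonic factor has depth one. The map \eqref{eq:FK} is conjecturally bijective for $\Gamma=\{e\}$. This is known in depth $\leqslant3$ by Raphael and Schneps \cite{RS}, and in weight $\leqslant29$ by computations of Naef and Willwacher \cite{NW}.

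We prove the following for every $\Gamma$.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item In Theorem \ref{thm:Lie} we show that $\krv(\Gamma)$ is a Lie algebra. It is the part of depth $\geqslant2$ of a Lie algebra $\hkrv(\Gamma)$, which is $\krv_2$ in weights $\geqslant 2$ when $\Gamma=\{e\}$.

\item In Theorem \ref{thm:weak} we identify $\hkrv(\Gamma)$ with the space of Lie polynomials that satisfy the parity condition in depth one and the harmonic relations with one factor of depth one.

\item In Theorem \ref{thm:embedding} we lift \eqref{eq:FK} to embeddings of filtered Lie algebras
$$
\dmr_0(\Gamma)\hookrightarrow\hkrv(\Gamma)^{\sym},\qquad
\Fil^2\dmr_0(\Gamma)\hookrightarrow\krv(\Gamma),
$$
and we give the resulting special derivations in closed form. Here $\sym$ denotes the fixed part of an involution.

\item In Theorem \ref{thm:iso} we prove that \eqref{eq:FK} is an isomorphism
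$$
\DD(\Gamma)_{w,d}\simeq\lkrv(\Gamma)_{w,d}\qquad(2\leqslant d\leqslant4)
$$
in every weight $w$, and that in depth $5$ its image is exactly the even part of $\lkrv(\Gamma)$. In particular the conjecture for $\Gamma=\{e\}$ holds in depth $4$, and in depth $5$ for all odd weights. Corollary \ref{cor:filtered} is the filtered counterpart.
\end{enumerate}

For $\Gamma=\{e\}$, (i)--(iii) are the known results recalled above; as far as we know they are new for nontrivial $\Gamma$. Our proof that the harmonic relations imply the senary relation consists of one subtraction and uses no flexion calculus. The depth $4$ and depth $5$ statements in (iv) appear to be new already for $\Gamma=\{e\}$. We do not decide whether \eqref{eq:FK} is bijective in all depths; Remark \ref{rem:open} states what remains.

\section{Preparation on moulds}

In \S\ref{ss:moulds} we attach a mould to a Lie polynomial, in \S\ref{ss:harmonic} we recall the harmonic product, and in \S\ref{ss:crossed} we place both in a crossed product. Statements of \cite{FK} are numbered as in its version of February 2022.

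\subsection{Words and moulds}\label{ss:moulds}
Let $\A=\Q\langle x,y_\sigma\ (\sigma\in\Gamma)\rangle$, and let $\LL\subset\A$ be the free Lie algebra on the same letters. The weight counts all letters, and the depth counts the letters $y_\sigma$. We write $\LL_w$ and $\LL_{w,d}$ for the homogeneous parts and $(h\mid u)$ for the coefficient of a word $u$ in $h$. The group $\Gamma$ acts by $\tau(x)=x$ and $\tau(y_\sigma)=y_{\tau\sigma}$. Put
$$
\bar y=\sum_\sigma y_\sigma,\qquad x_\infty=\bar y-x,
$$
and let $\theta$ be the involutive automorphism $x\mapsto x_\infty$, $y_\sigma\mapsto y_{\sigma^{-1}}$. For $h$ without constant term we write
$$
h=h_xx+\sum_\sigma h_{y_\sigma}y_\sigma=xh^x+\sum_\sigma y_\sigma h^{y_\sigma}.
$$
With $h_{[\sigma]}=h_x+h_{y_\sigma}$ and $h^{[\sigma]}=h^x+h^{y_\sigma}$, this reads
\begin{equation}\label{eq:basis}
h=-h_xx_\infty+\sum_\sigma h_{[\sigma]}y_\sigma=-x_\infty h^x+\sum_\sigma y_\sigma h^{[\sigma]}
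\end{equation}
in the free generators $x_\infty,y_\sigma$. For $\psi\in\LL$ let $D_\psi$ be the derivation $x\mapsto0$, $y_\sigma\mapsto[y_\sigma,\sigma(\psi)]$. The Ihara bracket
$$
\{\psi,\phi\}=D_\psi(\phi)-D_\phi(\psi)+[\psi,\phi]
$$
satisfies $D_{\{\psi,\phi\}}=[D_\psi,D_\phi]$.

\begin{defn}
A \emph{vertex} is a pair $c=(t,g)$ consisting of a variable $t$ and a \emph{label} $g\in\Gamma$. We put $c^*=(t,g^{-1})$. Let $c_i=(t_i,g_i)$, $0\leqslant i\leqslant r$, be vertices with $g_0\cdots g_r=e$, and put $\sigma_i=g_0\cdots g_{i-1}$. The \emph{mould} of $\psi\in\A$ is
$$
\Psi(c_0,\dots,c_r)=\sum_{n_0,\dots,n_r\geqslant0}
(\psi\mid x^{n_0}y_{\sigma_1}x^{n_1}\cdots y_{\sigma_r}x^{n_r})\,t_0^{n_0}\cdots t_r^{n_r}.
$$
The pairs $(t_i-t_{i-1},\sigma_i)$, $1\leqslant i\leqslant r$, are the \emph{edges} of $(c_0,\dots,c_r)$.
\end{defn}

Up to relabelling, $\Psi$ is the function $\mathrm{vimo}_\psi$ of \cite{FK}. A function of $r$ arguments is \emph{alternal} if its sum over the shuffles of the first $p$ arguments with the last $r-p$ vanishes for $0<p<r$. The next lemma is standard (cf.\ \cite[Lemmas 2.5 and 2.9, Proposition 2.8]{FK}).

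\begin{lem}\label{lem:Lie}
Let $\psi\in\A$ be homogeneous of weight $w\geqslant2$ and without part of depth $0$.
\begin{enumerate}
\item $\psi\in\LL$ if and only if $\Psi$ is invariant under simultaneous translation of the $t_i$ and is alternal as a function of the edges.
\item If $\psi\in\LL$, then $\Psi(c_0,\dots,c_r)=(-1)^{w-1}\Psi(c_r^*,\dots,c_0^*)$.
\item An element $\psi\in\LL$ lies in $[x,\LL]$ if and only if none of its words both begins and ends with one of the $y_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
The part of $\LL$ of positive depth is the free Lie algebra on the $\ad_x^k(y_\sigma)$, whose moulds are the $(t_0-t_1)^k$. This gives (1). Reversal of words acts on $\LL_w$ by $(-1)^{w-1}$, which is (2). By translation invariance, the condition in (3) says that $t_0-t_r$ divides $\Psi$. Since $t_0-t_r$ is a symmetric function of the edges, the quotient is again alternal. It is therefore the mould of a Lie polynomial $G$, and $\psi=[x,G]$. The converse is clear.
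\end{proof}

For a polynomial function $\Phi$ of a vertex we define the \emph{contraction}
$$
\Phi\bigl((t,g)\diamond(t',g')\bigr)=\frac{\Phi(t,gg')-\Phi(t',gg')}{t-t'}.
$$
It is commutative and associative, because iterated divided differences are symmetric.

\subsection{The harmonic product}\label{ss:harmonic}
Let $\WW$ be the free associative algebra on letters $Y_{n,g}$ ($n\geqslant1$, $g\in\Gamma$), with the coproduct
$$
\Delta_*Y_{n,g}=Y_{n,g}\otimes1+1\otimes Y_{n,g}+\sum_{i+j=n,\ hh'=g}Y_{i,h}\otimes Y_{j,h'}
$$
and antipode $S_*$. The dual product $*$ on words is the harmonic product. The depth of a word of $\WW$ is its length. For $\psi\in\LL_w$, $w\geqslant2$, put
\begin{gather*}
\psi_Y=\sum(\psi\mid x^{n_1-1}y_{g_1}x^{n_2-1}y_{g_1g_2}\cdots x^{n_r-1}y_{g_1\cdots g_r})\,Y_{n_1,g_1}\cdots Y_{n_r,g_r},\\
\lambda_g=(\psi\mid x^{w-1}y_g),\qquad
\psi_*=\psi_Y+\frac{(-1)^{w-1}}{w}\lambda_eY_{1,e}^w .
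\end{gather*}
Thus $\psi_Y=\mathbf q\circ\pi_Y(\psi)$ in the notation of \cite{R,FK}. The generating series of its coefficients is $\Psi$ with the last variable set to $0$. By Lemma \ref{lem:Lie}(1), $\psi_Y$ determines $\psi$.

\begin{defn}
The \emph{harmonic relations} are the equations $(\psi_*\mid u*v)=0$ for nonempty words $u,v$. Those in which $u$ is a single letter are the \emph{weak harmonic relations}. The \emph{parity condition} is
\begin{equation}\label{eq:parity}
\lambda_{g^{-1}}=(-1)^{w-1}\lambda_g\qquad(g\in\Gamma).
\end{equation}
\end{defn}

Put
$$
U_{n,g}=\sum_{r\geqslant1}\frac{(-1)^{r-1}}r\sum_{\substack{n_1+\dots+n_r=n\\ g_1\cdots g_r=g}}Y_{n_1,g_1}\cdots Y_{n_r,g_r}.
$$
For each character $\chi$ of $\Gamma$, the series $1+\sum\chi(g)Y_{n,g}s^n$ is group-like, with logarithm $\sum\chi(g)U_{n,g}s^n$. So the $U_{n,g}$ are primitive free generators of $\WW$. If $\ell$ extracts the coefficient of $Y_{n,g}$, then $(\ell\otimes\mathrm{id})\Delta_*$ is the derivation $\partial/\partial U_{n,g}$, which sends $U_{n,g}$ to $1$ and the other generators to $0$. Hence
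\begin{equation}\label{eq:weakU}
\text{the weak harmonic relations hold}\iff
\frac{\partial\psi_*}{\partial U_{n,g}}\in\Q\ \text{ for all }n,g.
\end{equation}

\begin{lem}\label{lem:PBW}
Let $p$ be a noncommutative polynomial of length $d$, with $2\leqslant d\leqslant5$, such that $\partial p/\partial a=0$ for every letter $a$. Let $S_0$ be the anti-automorphism sending every letter $a$ to $-a$.
\begin{enumerate}
\item If $S_0p=-p$, then $p$ is a Lie polynomial.
\item If $S_0p=p$, then $p=0$ for $d\leqslant3$, and for $d=4$ it is a linear combination of products $[a,b][a',b']$ of commutators of letters.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak f$ be the free Lie algebra on the letters, and identify the free algebra with $\mathrm{Sym}(\mathfrak f)$ by symmetrization. The derivation $\partial/\partial a$ kills $[\mathfrak f,\mathfrak f]$ and becomes the ordinary partial derivative in $a$. So $p\in\mathrm{Sym}([\mathfrak f,\mathfrak f])$, and only $\mathrm{Sym}^k$ with $2k\leqslant d$ can occur. Finally, $S_0$ acts on $\mathrm{Sym}^k$ by $(-1)^k$.
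\end{proof}

\subsection{The crossed product}\label{ss:crossed}
Let $\B=\A\rtimes\Gamma$, so that $\sigma h\sigma^{-1}=\sigma(h)$, and put $y=y_e$. Then $\B$ is the free product of $\Q[x]\otimes\Q[\Gamma]$ and $\Q[y]$. We identify $\WW$ with $\Q\oplus\B y$ by $Y_{n,g}=x^{n-1}gy$. Then
$$
\psi_Y=P(\psi)y,\qquad\text{where}\quad P(h)=\sum_\sigma h_{y_\sigma}\sigma .
$$
Let $\tr\colon\B\to\B/[\B,\B]$ be the projection. In positive depth the target has the cyclic words in the $Y_{n,g}$ as a basis. We extend $D_\psi$ and $\theta$ to $\B$ by $D_\psi(g)=0$ and $\theta(g)=g^{-1}$. Let $S$ be the anti-automorphism of $\B$ given by $x\mapsto-x$, $y_\sigma\mapsto-y_\sigma$, $g\mapsto g^{-1}$.

\begin{lem}\label{lem:crossed}
For $g\in\Gamma$ and $b\in\B$ we have
\begin{gather}
\tr\bigl(gx^w-g(x-\bar y)^w\bigr)=w\,|\Gamma|\,\tr U_{w,g},\label{eq:Duflo}\\
S_*(by)=-\theta(S(b))\,y.\label{eq:antipode}
\end{gather}
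\end{lem}

\begin{proof}
Since $g$ commutes with $x$ and $\bar y$, the value $\tr(gu)$ is invariant under rotation of a word $u$ in $x,\bar y$. If $u$ has length $w$ and contains $\bar y$ exactly $r$ times, then $r$ of its $w$ rotations end in $\bar y$. So the left side of \eqref{eq:Duflo} is
$$
\sum_{r\geqslant1}\frac{(-1)^{r-1}w}r\sum_{n_1+\dots+n_r=w}\tr(gx^{n_1-1}\bar y\cdots x^{n_r-1}\bar y).
$$
On expanding $\bar y=\sum\sigma y\sigma^{-1}$, each sequence of labels with product $g$ appears $|\Gamma|$ times. This proves \eqref{eq:Duflo}.

Inverting the group-like series of \S\ref{ss:harmonic} gives
$$
S_*Y_{n,g}=\sum_{r\geqslant1}(-1)^r\sum_{\substack{n_1+\dots+n_r=n\\ g_1\cdots g_r=g}}Y_{n_1,g_1}\cdots Y_{n_r,g_r}=-(x-\bar y)^{n-1}gy .
$$
The anti-automorphism $\theta S$ sends $x,y,g$ to $x-\bar y,-y,g$. Hence \eqref{eq:antipode} holds on the generators $Y_{n,g}$, and therefore on their products.
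\end{proof}

\section{Kashiwara--Vergne Lie algebra}

We show that the Kashiwara--Vergne conditions define a Lie algebra, rewrite them as weak harmonic relations, and construct an involution.

\subsection{The KV conditions and the bracket}
The conditions of \cite[Definition 2.1]{FK} concern a Lie polynomial $F$. We state them for $\psi=F(x_\infty,(-y_\sigma))$, which is called $\tilde f$ there.

\begin{defn}
For $w\geqslant2$, let $\krv(\Gamma)_w$ be the space of $\psi\in\LL_w$ such that
\begin{gather}
\sum_\tau[y_\tau,\tau(\psi)]=[x_\infty,G]\quad\text{for some }G\in\LL_w,\tag{KV1}\label{KV1}\\
\tr\psi_Y=0.\tag{KV2}\label{KV2}
\end{gather}
Let $\hkrv(\Gamma)_w$ be the space of $\psi\in\LL_w$ satisfying \eqref{KV1} and
\begin{equation}\tag{KV2$'$}\label{KV2h}
\tr\psi_Y\in\mathrm{span}\bigl\{\tr(y^w),\ \tr\bigl(gx^w-g(x-\bar y)^w\bigr)\ (g\in\Gamma)\bigr\}.
\end{equation}
We omit the index for the direct sums over $w\geqslant2$.
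\end{defn}

Condition \eqref{KV1} says that $D_\psi(x_\infty)=[x_\infty,G]$. The element $G$ is unique, hence $\Gamma$-invariant.

\begin{lem}\label{lem:KV2}
Condition \eqref{KV2h} is equivalent to $\tr\psi_*=\sum_g\lambda_g\tr U_{w,g}$. In particular $\krv(\Gamma)=\Fil^2\hkrv(\Gamma)$.
\end{lem}

\begin{proof}
By \eqref{eq:Duflo}, the condition says $\tr\psi_Y=\mu\tr(y^w)+\sum_g\mu_g\tr U_{w,g}$ for some scalars $\mu,\mu_g$. The part of depth one gives $\mu_g=\lambda_g$. The coefficient of $\tr(y^w)$ on the left is $(\psi\mid y_e^w)=0$, so $\mu=-(-1)^{w-1}\lambda_e/w$.
\end{proof}

The following is the divergence cocycle of \cite[Proposition 3.20]{AT}, adapted to the crossed product.

\begin{lem}\label{lem:cocycle}
For homogeneous $\psi,\phi\in\LL$ of weight $\geqslant2$,
$$
\tr\{\psi,\phi\}_Y=\tr D_\psi(\phi_Y)-\tr D_\phi(\psi_Y).
$$
\end{lem}

\begin{proof}
We have $P(\sigma(h))=\sigma P(h)$, and $P(hh')=hP(h')$ when $h'$ has no constant term. Applying $D_\psi$ to $\phi=\phi_xx+\sum\phi_{y_\sigma}y_\sigma$ therefore gives
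$$
P(D_\psi\phi+\psi\phi)=D_\psi(P(\phi))+P(\phi)\bigl(yP(\psi)-\psi\bigr)+\psi P(\phi).
$$
Multiply by $y$ on the right and take the trace. Since $D_\psi y=y\psi-\psi y$, the result is $\tr D_\psi(\phi_Y)+\tr(\phi_Y\psi_Y)$. Now antisymmetrize in $\psi$ and $\phi$.
\end{proof}

\begin{thm}\label{thm:Lie}
We have $\{\hkrv(\Gamma),\hkrv(\Gamma)\}\subset\krv(\Gamma)$. In particular, $\hkrv(\Gamma)$ and $\krv(\Gamma)$ are Lie algebras under the Ihara bracket.
\end{thm}

\begin{proof}
Derivations sending $x_\infty$ into $[x_\infty,\LL]$ are closed under commutators, so \eqref{KV1} is stable under the bracket. Let $\psi$ satisfy \eqref{KV1}. Then $D_\psi(gx^w)=0$ and $D_\psi(y^w)=[y^w,\psi]$. Moreover $D_\psi(gx_\infty^w)=[gx_\infty^w,G]$, because $G$ commutes with $g$ in $\B$. Thus $D_\psi$ kills the span in \eqref{KV2h}, and Lemma \ref{lem:cocycle} applies.
\end{proof}

\begin{rem}
For $\psi$ satisfying \eqref{KV1}, $D_\psi$ is a special derivation in the sense of \cite{AT} for the generators $-x_\infty,y_\sigma$, whose sum is $x$. By \eqref{eq:basis}, its divergence is the cyclic word of $-x_\infty G_x+\sum_\sigma y_\sigma\sigma(\psi)_{[\sigma]}$. The terms of \eqref{KV1} ending in $x_\infty$ give $x_\infty G_x+G=\sum_\sigma y_\sigma\sigma(\psi)_x$. So the divergence is the cyclic word of $\sum_\sigma\sigma(\psi_{y_e}y_e)$. This is the image of $\tr\psi_Y$ under the trace $\B\to\A/[\A,\A]$ that sends $hg$ to $\sum_\sigma\sigma(h)$ if $g=e$ and to $0$ otherwise. Hence $\krv(\Gamma)$ embeds into the Lie algebra $\krv^0_{|\Gamma|+1}$ of \cite{AT}, which answers another question in \cite[Remark 2.3]{FK}. Likewise $\hkrv(\{e\})$ is $\krv_2$ in weights $\geqslant2$.
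\end{rem}

\subsection{Mould theoretic reformulation}\label{ss:reform}
Fix $\psi\in\LL_w$ with $w\geqslant2$. For $r\geqslant1$ and vertices $a=(t_a,g_a),c_1,\dots,c_r$ whose labels have product $e$, put
\begin{align*}
I_j&=\Psi(c_1,\dots,c_j,a,c_{j+1},\dots,c_r)&&(0\leqslant j\leqslant r),\\
M_j&=\Psi(c_1,\dots,a\diamond c_j,\dots,c_r)&&(1\leqslant j\leqslant r).
\end{align*}
We consider the following translation invariant functions of $(a;c_1,\dots,c_r)$:
\begin{gather*}
E=I_0+M_1-I_r-M_r,\qquad
H=\sum_{j=0}^{r-1}I_j+\sum_{j=1}^{r-1}M_j,\\
C=\sum_{j\in\Z/r\Z}\Psi(c_{j+1},\dots,c_{j+r},a),\qquad
C^\circ=C+(-1)^r\Psi(c_1\diamond\dots\diamond c_r,a)-\delta .
\end{gather*}
Here $\delta=(-1)^w\lambda_e$ if $r=w$ and all labels are $e$, and $\delta=0$ otherwise. The equation $E=0$ is Ecalle's senary relation, and part (1) below is \cite[Lemmas 2.10 and 2.11]{FK}.

\begin{lem}\label{lem:dictionary}
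\begin{enumerate}
\item \eqref{KV1} is equivalent to $E=0$ for all $r\geqslant1$. For $r=1$ this equation is \eqref{eq:parity}.
\item The weak harmonic relations are equivalent to $H=\delta$ for all $r\geqslant2$.
\item \eqref{KV2h} is equivalent to $C^\circ=0$ for all $r\geqslant1$. For $r=1$ this equation always holds.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{lem:Lie}(3), in the generators $x_\infty,y_\sigma$, to the $\Gamma$-invariant left side of \eqref{KV1}. By \eqref{eq:basis}, condition \eqref{KV1} becomes
$$
\psi_{[\gamma]}=\gamma\bigl(\psi^{[\gamma^{-1}]}\bigr)\qquad(\gamma\in\Gamma).
$$
In depth $r-1$, the generating series of the two sides are $I_r+M_r$ and $I_0+M_1$ at $a=(0,\gamma^{-1})$. Translation invariance removes the restriction $t_a=0$. For $r=1$ we have $M_1=0$ and $\Psi(c_0,c_1)=\lambda_{g_0}(t_0-t_1)^{w-1}$, which gives \eqref{eq:parity}.

(2) At $t_r=0$, the function $H$ is the generating series of the numbers
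$$
(\psi_Y\mid Y_{n,g_a}*Y_{n_1,g_1}\cdots Y_{n_{r-1},g_{r-1}}).
$$
The correction term in $\psi_*$ contributes $-\delta$.

(3) An element of $\WW$ of depth $r$ has trace zero if and only if the sum of its $r$ rotations is zero. At $t_a=0$, the generating series of this sum is $C-\delta$ for $\psi_*$, and it is $(-1)^{r-1}\Psi(c_1\diamond\dots\diamond c_r,a)$ for $\sum_g\lambda_gU_{w,g}$. Now use Lemma \ref{lem:KV2}.
\end{proof}

\begin{lem}\label{lem:HC}
If $\psi$ satisfies \eqref{KV1}, then for $r\geqslant2$
$$
H(a;c_1,\dots,c_r)=C(a;c_1,\dots,c_r)+C(a;c_r\diamond c_1,c_2,\dots,c_{r-1}).
$$
\end{lem}

\begin{proof}
Define a mould $W$ recursively by $W(c_0)=0$ and
\begin{equation}\label{eq:W}
\Psi(c_0,\dots,c_r)=W(c_0,\dots,c_r)+W(c_r\diamond c_0,c_1,\dots,c_{r-1})\qquad(r\geqslant1).
\end{equation}
Substitute this in $E$. The terms $W(a\diamond c_1,c_2,\dots,c_r)$ cancel, as do the terms with two contractions, and we obtain
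\begin{align*}
E={}&W(a,c_1,\dots,c_r)-W(c_1,\dots,c_r,a)\\
&+W(a\diamond c_r,c_1,\dots,c_{r-1})-W(c_1,\dots,c_{r-1},a\diamond c_r).
\end{align*}
Since $E=0$, induction on $r$ shows that $W$ is cyclically invariant. Then \eqref{eq:W} gives
\begin{equation}\label{eq:CW}
C=\sum_{j=1}^r\bigl(W(c_1,\dots,c_j,a,c_{j+1},\dots,c_r)+W(c_1,\dots,a\diamond c_j,\dots,c_r)\bigr).
\end{equation}
Now expand each term of $H$ by \eqref{eq:W}. The first summands give all terms of \eqref{eq:CW} except $W(c_1,\dots,c_{r-1},a\diamond c_r)$, and that term is the second summand of $I_0$. The second summands of $I_j$ and $M_j$ for $1\leqslant j\leqslant r-1$ give \eqref{eq:CW} for the sequence $(c_r\diamond c_1,c_2,\dots,c_{r-1})$.
\end{proof}

For $\Gamma=\{e\}$, the next theorem is the Lie algebra version of the main theorem of \cite{KM}.

\begin{thm}\label{thm:weak}
An element $\psi\in\LL_w$, $w\geqslant2$, belongs to $\hkrv(\Gamma)$ if and only if it satisfies the parity condition and the weak harmonic relations.
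\end{thm}

\begin{proof}
Assume \eqref{eq:parity} and the weak harmonic relations, and let $r\geqslant2$. Lemma \ref{lem:Lie}(2) and Lemma \ref{lem:dictionary}(2) give
$$
\sum_{j=1}^rI_j+\sum_{j=2}^rM_j=(-1)^{w-1}H(a^*;c_r^*,\dots,c_1^*)=(-1)^{w-1}\delta=\delta .
$$
The last equality holds because $\lambda_e=0$ for even $w$, by \eqref{eq:parity}. Subtracting this from $H=\delta$ leaves $E=0$. For $r=1$, the equation $E=0$ is \eqref{eq:parity}. So \eqref{KV1} holds.

Since \eqref{KV1} implies \eqref{eq:parity}, it remains to show that, under \eqref{KV1}, the weak harmonic relations are equivalent to \eqref{KV2h}. By Lemma \ref{lem:HC}, for $r\geqslant2$,
$$
H-\delta=C^\circ(a;c_1,\dots,c_r)+C^\circ(a;c_r\diamond c_1,c_2,\dots,c_{r-1}).
$$
Indeed, the two terms $\pm\Psi(c_1\diamond\dots\diamond c_r,a)$ cancel, and the contraction kills $\delta$, which does not depend on the variables. As $C^\circ=0$ for $r=1$, induction on $r$ shows that $H-\delta$ vanishes for all $r\geqslant2$ if and only if $C^\circ$ does.
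\end{proof}

By \cite[Definition 2.17]{FK}, the space $\lkrv(\Gamma)_{w,d}$ consists of the $\psi\in\LL_{w,d}$ with
$$
\sum_\tau[y_\tau,\tau(\psi)]\in[x,\LL]\qquad\text{and}\qquad\tr\psi_Y=0.
$$
It contains the lowest part of every element of $\Fil^d\krv(\Gamma)_w$.

\begin{prop}\label{prop:graded}
Let $\psi\in\LL_{w,d}$ with $d\geqslant2$. Then $\psi\in\lkrv(\Gamma)$ if and only if $\partial\psi_Y/\partial Y_{n,g}=0$ for all $n,g$. In that case $\Psi$ is cyclically invariant.
\end{prop}

\begin{proof}
We repeat the above without contractions, with $r=d$. By Lemma \ref{lem:Lie}(3) the two defining conditions say $I_0=I_d$, which is cyclic invariance, and $C=0$. The vanishing of the derivatives says $I_0+\dots+I_{d-1}=0$. By Lemma \ref{lem:Lie}(2) it implies $I_1+\dots+I_d=0$, and hence $I_0=I_d$. Finally, if $\Psi$ is cyclically invariant, then $C=I_0+\dots+I_{d-1}$.
\end{proof}

\subsection{An involution}
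For $\psi$ satisfying \eqref{KV1} we put
$$
\Theta\psi=\theta(\psi-G).
$$
For $\Gamma=\{e\}$ this is the involution that exchanges the punctures $0$ and $\infty$. Its comparison with the harmonic antipode follows an idea of Ren \cite{Re}; see also \cite{KM}.

\begin{prop}\label{prop:Theta}
The map $\Theta$ is an involutive automorphism of the Lie algebra $\hkrv(\Gamma)$, and $(\Theta\psi)_*=-S_*(\psi_*)$.
\end{prop}

\begin{proof}
Evaluating on generators gives $D_{\Theta\psi}=\theta\circ(D_\psi+\ad_G)\circ\theta$. This derivation sends $x_\infty$ to $[x_\infty,-\theta G]$. So $\Theta\psi$ satisfies \eqref{KV1}, and $\Theta^2\psi=\psi$. In weight $\geqslant2$, the element $\psi$ is determined by $D_\psi$ modulo inner derivations, and on these classes $\Theta$ is conjugation by $\theta$. Hence $\Theta$ preserves the bracket.

Apply $h\mapsto(h^{y_e})_{[\gamma]}$ to \eqref{KV1}. This gives
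$$
(\psi-G)_{[\gamma]}=\gamma\bigl(\psi^{y_{\gamma^{-1}}}\bigr).
$$
By \eqref{eq:basis} we have $(\theta h)_{y_\sigma}=\theta(h_{[\sigma^{-1}]})$, and $S\psi=-\psi$ gives $S(\psi_{y_\sigma})=\psi^{y_\sigma}$. Therefore
$$
P(\Theta\psi)=\theta\Bigl(\sum_\sigma\sigma^{-1}\cdot\psi^{y_\sigma}\Bigr)=\theta\bigl(S(P(\psi))\bigr).
$$
By \eqref{eq:antipode} this says $(\Theta\psi)_Y=-S_*(\psi_Y)$. In particular $\Theta\psi$ and $\psi$ have the same coefficients $\lambda_g$. The correction term in $\psi_*$ vanishes for even $w$ and is fixed by $-S_*$ for odd $w$. So $(\Theta\psi)_*=-S_*(\psi_*)$.

Finally, $S_*$ anticommutes with each $\partial/\partial U_{n,g}$. By \eqref{eq:weakU} and Theorem \ref{thm:weak}, $\Theta$ preserves $\hkrv(\Gamma)$.
\end{proof}

We write $\hkrv(\Gamma)^{\sym}$ for the Lie subalgebra fixed by $\Theta$.

\section{Double shuffle and dihedral Lie algebras}

We deduce the filtered embedding and then study surjectivity.

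\subsection{Embedding}

\begin{defn}[\cite{R}]
For $w\geqslant2$, the space $\dmr_0(\Gamma)_w$ consists of the $\psi\in\LL_w$ that satisfy the parity condition and all harmonic relations. The latter say that $\psi_*$ is primitive for $\Delta_*$.
\end{defn}

Racinet \cite{R} proved that $\dmr_0(\Gamma)$ is closed under the Ihara bracket.

\begin{thm}\label{thm:embedding}
For every finite abelian group $\Gamma$ there are inclusions of filtered Lie algebras
$$
\dmr_0(\Gamma)\subset\hkrv(\Gamma)^{\sym},\qquad\Fil^2\dmr_0(\Gamma)\subset\krv(\Gamma).
$$
For $\psi\in\dmr_0(\Gamma)$, the element $\psi-\theta\psi$ is $\Gamma$-invariant, and
$$
\sum_\tau[y_\tau,\tau(\psi)]=[x_\infty,\psi-\theta\psi].
$$
\end{thm}

\begin{proof}
Theorem \ref{thm:weak} gives $\psi\in\hkrv(\Gamma)$. As $\psi_*$ is primitive, $S_*\psi_*=-\psi_*$. So $\Theta\psi=\psi$ by Proposition \ref{prop:Theta}, and this means $G=\psi-\theta\psi$. The second inclusion follows from Lemma \ref{lem:KV2}.
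\end{proof}

In the variables of \cite{FK}, the embedding is $\psi\mapsto F=\psi(-x-\bar y,(-y_\sigma))$. The $\Gamma$-invariance of $\psi-\theta\psi$ is an empty statement for $\Gamma=\{e\}$. For cyclic $\Gamma$ it has the shape of the infinitesimal octagon equation of \cite{En}.

\subsection{Surjectivity in low depth}
Let $d\geqslant2$. By \cite[Theorem 3.5]{FK}, $\DD(\Gamma)_{w,d}$ is identified with the space of $\psi\in\LL_{w,d}$ for which the swap of the associated mould is alternal. Equivalently, $\psi_Y$ is a Lie polynomial in the $Y_{n,g}$. Under this identification \eqref{eq:FK} is an inclusion, and it also follows at once from Proposition \ref{prop:graded}.

Let $\nu$ be the automorphism $x\mapsto-x$, $y_\sigma\mapsto y_{\sigma^{-1}}$. It preserves $\lkrv(\Gamma)$. We call its eigenspaces $\lkrv(\Gamma)^+$ and $\lkrv(\Gamma)^-$ the \emph{even} and \emph{odd} parts. Let $S_0$ be as in Lemma \ref{lem:PBW}, for the letters $Y_{n,g}$.

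\begin{lem}\label{lem:nu}
For $\psi\in\lkrv(\Gamma)_{w,d}$ with $d\geqslant2$, we have $(\nu\psi)_Y=-S_0(\psi_Y)$.
\end{lem}

\begin{proof}
The mould of $\nu\psi$ is $(-1)^{w-d}\Psi(c_0^*,\dots,c_d^*)$. By Lemma \ref{lem:Lie}(2) and cyclic invariance, it equals $(-1)^{d-1}\Psi(c_{d-1},\dots,c_0,c_d)$.
\end{proof}

The next proposition is the additional step needed in depth four. Its proof combines the shuffle relations in two different directions around a parallelogram.

\begin{prop}\label{prop:four}
Let $\psi\in\LL_{w,4}$. If $\Psi(c_0,\dots,c_4)$ is totally antisymmetric in its five vertices, then $\psi=0$.
\end{prop}

\begin{proof}
Fix a linear form $\tau\colon\Z^4\to\Q$ and an element $\gamma\in\Z^4\otimes\Gamma$. For an affine basis $(p_0,\dots,p_4)$ of $\Z^4$ there are unique $g_0,\dots,g_4\in\Gamma$ with product $e$ such that $\gamma=\sum p_i\otimes g_i$. Put
$$
T(p_0,\dots,p_4)=\Psi\bigl((\tau(p_0),g_0),\dots,(\tau(p_4),g_4)\bigr).
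$$
Up to translation, every value of $\Psi$ arises in this way, so it suffices to prove $T=0$.

The function $T$ is totally antisymmetric. With $b_i=p_i-p_{i-1}$ we have $\gamma=\sum_{i=1}^4b_i\otimes\sigma_i^{-1}$. Hence permuting the $b_i$ permutes the edges $(\tau(b_i),\sigma_i)$ in the same way. By Lemma \ref{lem:Lie}(1), $T$ is an alternal function of $b_1,\dots,b_4$.

Let $(p,p+u,p+u+v,r,s)$ be an affine basis. Put $p_{ij}=p+iu+jv$, $r'=r-v$ and $s'=s-v$, and abbreviate $T(\cdot,\cdot,\cdot,r,s)$ to $[\cdot,\cdot,\cdot]$. Shuffle the step $v$ into the path $(p_{00},p_{10},r',s')$, and then into the path $(p_{10},p_{00},r',s')$. This gives
\begin{align*}
[p_{00},p_{01},p_{11}]+[p_{00},p_{10},p_{11}]+[p_{00},p_{10},r']+T(p_{00},p_{10},r',s',s)&=0,\\
[p_{10},p_{11},p_{01}]+[p_{10},p_{00},p_{01}]+[p_{10},p_{00},r']+T(p_{10},p_{00},r',s',s)&=0.
\end{align*}
In the sum of these equations, the last two terms of each cancel by antisymmetry. We are left with
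$$
\bigl([p_{00},p_{01},p_{11}]+[p_{00},p_{10},p_{11}]\bigr)+\bigl([p_{10},p_{11},p_{01}]+[p_{10},p_{00},p_{01}]\bigr)=0.
$$
The same equation holds with $u$ and $v$ exchanged, that is, with $p_{10}$ and $p_{01}$ exchanged. This exchange fixes the first parenthesis and changes the sign of the second. So the first parenthesis vanishes.

Thus $T$ changes sign when $p_1$ is replaced by $p_0+p_2-p_1$. By total antisymmetry, it changes sign when $p_i$ is replaced by $p_{i-1}+p_{i+1}-p_i$, for each $i=1,2,3$. That replacement exchanges $b_i$ and $b_{i+1}$, so $T$ is totally antisymmetric in $b_1,\dots,b_4$. Four of the six shuffles of $(b_1,b_2)$ with $(b_3,b_4)$ are even permutations and two are odd. Alternality therefore gives $2T=0$.
\end{proof}

\begin{thm}\label{thm:iso}
For every finite abelian group $\Gamma$ and every weight $w$,
$$
\DD(\Gamma)_{w,d}=\lkrv(\Gamma)_{w,d}\quad(2\leqslant d\leqslant4),\qquad
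\DD(\Gamma)_{w,5}=\lkrv(\Gamma)^+_{w,5}.
$$
\end{thm}

\begin{proof}
If $\psi_Y$ is a Lie polynomial, then $S_0\psi_Y=-\psi_Y$. So $\DD(\Gamma)_{w,d}\subset\lkrv(\Gamma)^+$ by Lemma \ref{lem:nu}. For $d\leqslant5$, the reverse inclusion follows from Proposition \ref{prop:graded}, Lemma \ref{lem:nu} and Lemma \ref{lem:PBW}(1).

Now let $\psi\in\lkrv(\Gamma)^-_{w,d}$, so that $S_0\psi_Y=\psi_Y$. By Lemma \ref{lem:PBW}(2), $\psi=0$ if $d\leqslant3$. If $d=4$, the same lemma shows that $\psi_Y$ changes sign when the first two letters of each word are exchanged. Hence $\Psi$ is antisymmetric in $c_0,c_1$. It is also cyclically invariant, so it is totally antisymmetric. Proposition \ref{prop:four} gives $\psi=0$.
\end{proof}

\begin{cor}
The embedding $D(\Gamma)_{w,d}\hookrightarrow\lkrvd(\Gamma)_{w,d}$ is bijective for $2\leqslant d\leqslant4$. If $\Gamma$ has exponent at most $2$, then this embedding and \eqref{eq:FK} are also bijective for $d=5$ and odd $w$.
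\end{cor}

\begin{proof}
By \cite[Corollaries 2.26 and 3.6]{FK}, the spaces $\lkrvd(\Gamma)$ and $\Fil^2D(\Gamma)$ are cut out of $\lkrv(\Gamma)$ and $\Fil^2\DD(\Gamma)$ by the same distribution relations. If $\Gamma$ has exponent at most $2$, then $\nu$ acts on $\LL_{w,d}$ by $(-1)^{w-d}$.
\end{proof}

\begin{cor}\label{cor:filtered}
Every $\psi\in\hkrv(\Gamma)$ satisfies the harmonic relations $(\psi_*\mid u*v)=0$ in which the depths of $u$ and $v$ sum to at most $4$. If $\psi\in\hkrv(\Gamma)^{\sym}$, the bound can be raised to $5$.
\end{cor}

\begin{proof}
Suppose first that $\Theta\psi=\psi$, so that $S_*\psi_*=-\psi_*$. Decompose $\psi_*$ by length in the letters $U_{n,g}$. By \eqref{eq:weakU} and Lemma \ref{lem:PBW}(1), its parts of length $\leqslant5$ are Lie polynomials in these letters, hence primitive. The other parts have depth $\geqslant6$ and do not contribute to the relations in question.

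In general, put $\phi=\psi-\Theta\psi$, so that $S_*\phi_*=\phi_*$. The antipode $S_*$ agrees with $S_0$ modulo higher depth. Hence $\phi$ has no part of depth one, and by Lemma \ref{lem:nu} its lowest part is an odd element of $\lkrv(\Gamma)$. By Theorem \ref{thm:iso}, $\phi$ has depth $\geqslant5$. So $\psi$ agrees with the symmetric element $\frac12(\psi+\Theta\psi)$ in depths $\leqslant4$.
\end{proof}

\begin{rem}\label{rem:open}
By Proposition \ref{prop:graded}, bijectivity of \eqref{eq:FK} in depth $d$ is the following assertion: if $\psi\in\LL_{w,d}$ and every $\partial/\partial Y_{n,g}$ kills $\psi_Y$, then $\psi_Y$ is a Lie polynomial. We have neither a proof nor a counterexample for the odd part in depth $5$, or in depth $\geqslant6$.
\end{rem}

\end{document}
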